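# Approximately Optimal Wireless Broadcasting Without Transmitter Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** One source sends independent messages to $K$ destinations across a Gaussian relay network with fading. The known schemes that approach the cut-set bound need the source to know every channel gain before it transmits. We show that late feedback can replace this knowledge, for every topology and every stationary ergodic fading law.

If the source is told what the destinations received, then the cut-set bound, less 9 bits per antenna, is achievable up to a factor $2+\ln M$. Neither the source nor the relays ever learn a gain. Here $M$ is essentially the ratio of the sum rate to the weakest destination's min-cut, and some networks force a factor $1+\ln M$. For equal rates the factor is $1+\frac12+\dots+\frac1K$, which is optimal. Thus the loss that Maddah-Ali and Tse found for one channel is the worst loss in any network. Delayed channel state information alone gives the same factors up to $1+\epsilon$, with a larger additive constant.

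The *inner* code spreads a packet over the destinations, in shares that the source learns afterwards. The *outer* code combines these shares into ever shorter packets wanted by ever more destinations.

## 1 Introduction

We consider a network with node set $\mathcal V$, a source $S$, and destinations $1,\dots,K$. Every node may relay. Node $v$ is full duplex and has $m_v$ antennas, and $N=\sum_v m_v$. Stacking the signals of all antennas, the channel at time $t$ is
$$y[t]=G[t]\,x[t]+z[t].$$
The noise is i.i.d. $\mathcal{CN}(0,I)$, and each antenna has average power at most one. The gain process $G$ is stationary and ergodic, is independent of the noise and the messages, and satisfies $\mathbb E\log(1+\|G\|)<\infty$. Nothing else is assumed. Links may be absent, dependent, intermittent or of low rank.

The source has an independent uniform message $W_k$ of rate $R_k$ for destination $k$. A rate tuple is achievable if it is a limit of tuples that can be sent with vanishing error probability. The destinations learn the gains by the time they decode. We study two kinds of feedback, each with an arbitrary fixed delay.

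1. *Output feedback.* The source sees the past received signals of the destinations. The source and the relays are never told $G$.
2. *Delayed channel state information (CSI).* All nodes learn the past gains. No received signal is fed back.

For $\Omega\subseteq\mathcal V$, let $G_\Omega$ be the submatrix of $G$ from the antennas of $\Omega$ to those of $\Omega^c$. For a nonempty set $J$ of nodes other than $S$, put
$$c(\Omega)=\mathbb E\log\det(I+G_\Omega G_\Omega^*),\qquad C_J=\min\{c(\Omega): S\in\Omega,\ \Omega\cap J=\emptyset\}.$$
Logarithms are binary unless written $\ln$. We write $R_J=\sum_{k\in J}R_k$, $[K]=\{1,\dots,K\}$ and $H_K=1+\frac12+\dots+\frac1K$. The cut-set bound gives
$$R_J\le C_J+N\qquad\text{for every nonempty }J\subseteq[K]. \tag{1}$$
It holds even with feedback and with all gains known everywhere in advance (Appendix C). Our main result is as follows.

**Theorem 1.** *Assume output feedback, and let $\Gamma_J=C_J-8N$.*

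*(a) Suppose positive rates satisfy $R_J\le\Gamma_J$ for every nonempty $J\subseteq[K]$. Then $(R_1,\dots,R_K)/(2+\ln M)$ is achievable, where*
$$M=\max\Big\{1,\ \frac{R_{[K]}}{\min_k\Gamma_{\{k\}}}\Big\}.$$

*(b) Suppose $\rho>0$ and $\rho|J|\le\Gamma_J$ for every nonempty $J\subseteq[K]$. Then the rate $\rho/H_K$ is achievable to all destinations simultaneously.*

Any tuple obeying (1) meets the hypothesis of (a) once we subtract $9N$ from each rate and treat the destinations left without positive rate as relays. So (a) approximates the whole capacity region.

The number $M$ measures spatial multiplexing. At high SNR, if each destination on its own can receive one degree of freedom, then $M$ is asymptotically at most the number of source antennas. This holds however many destinations and relays there are.

**Theorem 2.** *Assume delayed CSI, and let $0<\epsilon\le1$. Then Theorem 1 holds with $\Gamma_J=C_J-22N^2/\epsilon$, and with the factors $2+\ln M$ and $H_K$ multiplied by $1+\epsilon$.*

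**Theorem 3.** *Even with both kinds of feedback, and with any function of $N$ in place of $8N$, the factor in Theorem 1(a) cannot be reduced below $1+\ln M$, and the factor in Theorem 1(b) cannot be reduced below $H_K$.*

For fixed and known gains, Kannan, Raja and Viswanath [1] achieved the cut-set bound within a constant gap, building on [2, 3]. Distributed decode–forward [4] reduced the gap to half a bit per node and real dimension. Both schemes choose the source codeword using the gains of all hops. Under fading, this means knowing gains that have not yet occurred.

Maddah-Ali and Tse [6] showed that outdated CSI gives exactly $K/H_K$ degrees of freedom on the $K$-antenna broadcast channel with i.i.d. Rayleigh fading. Later work gave a constant gap for that channel [7], and the same degrees of freedom for fully connected layered networks of width $K$ [8]. Related schemes are known for erasure channels with feedback [9, 10]. General inner bounds with feedback appear in [11, 12] for one hop and in [13] for cooperating receivers. To our knowledge, none of this work bounds the loss from the cut-set bound for an arbitrary topology or an arbitrary fading law.

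We borrow two ideas. The inner code is quantize-map-forward [2], in the general form of noisy network coding [5]. The phases of the outer code, in which overheard information is combined for larger and larger groups, come from [6, 9, 10]. Three ingredients are new:

- Hash values take the place of overheard linear equations, so the recursion depends on the network only through its cut values.
- Packets are indexed by weighted tuples of destinations. This handles unequal rates and stops the recursion after $\lceil M\rceil$ phases.
- For Theorem 2, the source removes the relays' noise after the event, which replaces the pruning step of [1, 3].

Section 2 develops the scheme for deterministic networks with a random state. Section 3 proves Theorems 1 and 2. Section 4 proves Theorem 3 and shows that reciprocal networks need no feedback links. Section 5 treats several sources.

## 2 Deterministic Broadcast Networks

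In this section all alphabets are finite, and node $v$ receives
$$y_v[t]=g_v\big(x[t],\theta[t]\big),$$
where $\theta$ is a stationary ergodic state process. The destinations learn the states before decoding. The source learns, with delay, either the states or the destinations' received signals.

Fix a product input distribution $Q=\prod_vQ_v$, with the inputs independent of the state. Set $c(\Omega)=H(Y_{\Omega^c}\mid X_{\Omega^c},\Theta)$ and define $C_J$ as before.

**Theorem 4.** *For a deterministic network with state, both conclusions of Theorem 1 hold with $\Gamma_J=C_J$.*

**Remark.** In a linear network over $\mathbb F_q$ with random channel matrices, uniform inputs give $c(\Omega)=\mathbb E[\operatorname{rank}G_\Omega]\log q$. This is the cut-set bound even when the states are known in advance. So there is no additive gap for such networks, which include wireless erasure networks with arbitrarily dependent erasures.

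### 2.1 Outline of Coding Scheme

A source that does not know the state cannot choose what each destination receives. It can still make the destinations *jointly* hold a packet, with destination $k$ holding a share proportional to $R_k$. We call this share a *tag*. Feedback then tells the source every tag.

It remains to pass the tags to the destinations that want the packet. Each tag is already known to one destination. So $j+1$ suitably matched tags can be exchanged using only $j$ sums, and these sums form the packets of the next phase. Phase $j$ takes a fraction $1/j$ of the time of the first phase. When little data remains, the source multicasts it.

### 2.2 Coding Scheme in Detail

#### 2.2.1 Relay mappings

For later use we let every node $v$ hold a packet $w_v$ of $nD_v$ bits and produce a tag of $nr_v$ bits. The rates are nonnegative rationals, and $n$ runs over values that make all lengths integers. We write $D(\Omega)$ and $r(\Omega)$ for sums over $\Omega$.

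The inner code has $B$ blocks of $\ell$ slots, with $n=B\ell$. In block $b$, node $v$ transmits
$$x_{v,b}=F_{v,b}(w_v,y_{v,1},\dots,y_{v,b-1}).$$
The entries of the tables $F_{v,b}$ are drawn independently from $Q_v^{\ell}$. At the end, $v$ computes its tag $\phi_v(w_v,y_{v,1},\dots,y_{v,B})$, where $\phi_v$ is an independent uniformly random function. No node uses the state.

**Lemma 1.** *Let $A\subseteq\mathcal V$, and suppose that*
$$D(\Omega)<c(\Omega)+r(\Omega)\qquad\text{whenever }D(\Omega)>0\text{ and }A\not\subseteq\Omega. \tag{2}$$
*Then, for large enough fixed $B$, each node of $A$ can recover all packets from its own packet, its received signals, the states and the tags. As $\ell\to\infty$, the error probability averaged over the tables tends to zero. The convergence is uniform over the packets and over a set of state sequences whose probability tends to one.*

*If only one node holds a packet, its tables may depend on that packet alone.*

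The proof is in Appendix A. Suppose now that only $S$ holds a packet and only destinations produce tags. The source gets the tags from the fed-back signals, or by simulating the network once it knows the states. Applying (2), with $J$ the set of destinations outside $\Omega$, gives the following property.

**Property (P).** *Let $A\subseteq[K]$ be nonempty, and suppose that*
$$D<\Gamma_J+\sum_{k\notin J}r_k\qquad\text{for every }J\subseteq[K]\text{ that meets }A.$$
*Then the source can send an $nD$-bit packet in $n$ slots so that destination $k$ obtains an $nr_k$-bit tag and the source learns all tags. Each destination in $A$ recovers the packet if it is given the tags. Errors vanish as in Lemma 1.*

The rest of the proof uses only (P) and the fact that $\Gamma_J$ is nondecreasing in $J$.

#### 2.2.2 Encoding

Put $m=\lceil M\rceil$. By decreasing the rates slightly, we may assume they are rational and that $R_J<\Gamma_J$. Choose a rational $0<\alpha<\min_k\Gamma_{\{k\}}$.

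Let $\Sigma=R_{[K]}$ and $p_k=R_k/\Sigma$. For an ordered tuple $\sigma=(\sigma_1,\dots,\sigma_j)\in[K]^j$, with repetitions allowed, let $p_\sigma=\prod_ip_{\sigma_i}$.

In phase $j$ the source has one packet $U_\sigma$ for each $\sigma\in[K]^j$, of length
$$|U_\sigma|=n\Sigma\,p_\sigma/j. \tag{3}$$
It is meant for every destination that occurs in $\sigma$. In phase 1 we take $U_k=W_k$, which has $nR_k$ bits.

For $j<m$, the source sends each $U_\sigma$ using (P) with $A=[K]$, $D=\Sigma$ and $r_k=R_k$. This is allowed because $\Sigma<\Gamma_J+(\Sigma-R_J)$. It takes $np_\sigma/j$ slots, and leaves destination $k$ with a tag $T_{\sigma,k}$ of $n\Sigma p_\sigma p_k/j$ bits.

The source waits for the feedback and cuts every tag into $j+1$ equal parts. For $\tau\in[K]^{j+1}$, let $\tau\setminus i$ be $\tau$ with its $i$-th entry deleted, and define
$$P_{\tau,i}=\text{the $i$-th part of }T_{\tau\setminus i,\ \tau_i},\qquad i=1,\dots,j+1 .$$
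These $j+1$ strings all have length $n\Sigma p_\tau/(j(j+1))$. The packet for the next phase is
$$U_\tau=\big(P_{\tau,1}\oplus P_{\tau,2},\ P_{\tau,2}\oplus P_{\tau,3},\ \dots,\ P_{\tau,j}\oplus P_{\tau,j+1}\big). \tag{4}$$
Its length agrees with (3).

In phase $m$ the packets have $n\Sigma/m$ bits in total. The source sends all of them using (P) with $A=[K]$, $D=\alpha$ and no tags.

#### 2.2.3 Decoding

We show, by downward induction on $j$, that destination $a$ recovers $U_\sigma$ for every $\sigma\in[K]^j$ containing $a$. For $j=m$ this holds by construction.

Suppose it holds for $j+1$, and let $\tau\in[K]^{j+1}$ contain $a$, say $\tau_h=a$. Destination $a$ knows $P_{\tau,h}$, which is part of one of its own tags. From (4) it obtains every $P_{\tau,i}$.

Now let $\sigma\in[K]^j$ contain $a$. For any $k$ and $i$, insert $k$ into $\sigma$ at position $i$. The resulting tuple $\tau$ contains $a$, and $P_{\tau,i}$ is the $i$-th part of $T_{\sigma,k}$. So destination $a$ has all the tags of $U_\sigma$, and it recovers $U_\sigma$ by (P). The case $j=1$ gives $W_a$.

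### 2.3 Performance Analysis

Phase $j<m$ takes $\sum_\sigma np_\sigma/j=n/j$ slots. The waits for feedback do not grow with $n$. The total time is therefore
$$n\Big(H_{m-1}+\frac{\Sigma}{m\alpha}\Big)+o(n),$$
where $H_0=0$. As $\alpha$ increases to $\min_k\Gamma_{\{k\}}$, the bracket tends to a value at most $H_{m-1}+M/m$. This is at most $2+\ln M$, because $H_{m-1}\le1+\ln(m-1)$ for $m\ge2$.

The number of uses of the inner code does not depend on $n$, and each use occupies predetermined slots. By stationarity, the states are in the good set of Lemma 1 for all uses together, with probability tending to one.

We give each use independent tables. Conditioned on the whole state sequence, its packet is then independent of its tables, so the uniform error bound applies. A union bound makes the overall error probability vanish. Finally we fix one good realization of the tables. This proves part (a).

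### 2.4 Equal Rates

For part (b) we may assume that $\rho$ is rational and $\rho|J|<\Gamma_J$. In phase $j=1,\dots,K$ there is one packet $U_E$ for each $j$-element set $E\subseteq[K]$. It is sent using (P) with
$$A=E,\qquad D=(K-j+1)\rho,\qquad r_k=\rho\ \ (k\notin E),\qquad r_k=0\ \ (k\in E).$$
This is allowed because, if $J$ meets $E$,
$$\Gamma_J+\sum_{k\notin J}r_k>\rho\big(|J|+K-|E\cup J|\big)=\rho\big(K-j+|E\cap J|\big)\ge D.$$
Each packet is given $t_j=n/\big(j\binom Kj\big)$ slots. In particular, the packets of phase 1 are the messages, of $n\rho$ bits each.

For $|E'|=j+1$, form $U_{E'}$ as in (4) from the $j+1$ tags $T_{E'\setminus\{k\},k}$, $k\in E'$. Its length is $j\rho t_j=(K-j)\rho t_{j+1}$, as phase $j+1$ requires.

Phase $K$ needs no tags. Working backwards, each $a\in E$ gets $T_{E,k}$ from $U_{E\cup\{k\}}$ for every $k\notin E$, and then recovers $U_E$. Phase $j$ takes $n/j$ slots, so the total time is $nH_K+o(n)$. The error analysis is unchanged. This completes the proof of Theorem 4. ∎

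## 3 Gaussian Broadcast Networks (Proofs of Theorems 1 and 2)

By Section 2, it is enough to establish (P) for the Gaussian network.

### 3.1 Output Feedback

We change the inner code in two ways. Table entries are drawn uniformly from the unit disc, independently for each antenna and slot, so the power constraint always holds. Each node replaces its received signal by $u_v=[y_v]$, where $[\cdot]$ rounds every coordinate to the nearest point of $\mathbb Z[i]$. The tables and tags are applied to $u_v$.

**Lemma 2.** *Lemma 1 holds for the Gaussian network with $c(\Omega)-8N$ in place of $c(\Omega)$ in (2). The error probability is now also averaged over the noise.*

Lemma 2 is a version of the noisy network coding theorem [5]. Appendix B gives a direct proof, with the uniformity and the generality of fading that we need.

The source computes the tags from the fed-back signals. Hence (P) holds with $\Gamma_J=C_J-8N$, and Theorem 1 follows. ∎

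Although the tags contain noise, the additive loss does not accumulate over the phases. Every decoder lies outside each cut that it must check, so the loss is absorbed in $\Gamma_J$, and the packet lengths still obey (3) exactly.

### 3.2 Delayed Channel State Information

The gains alone do not determine the tags. If noise changes one rounded symbol at a relay, the relay transmits an unrelated codeword. In [1, 3] the source avoids this by pruning its codebook, which requires knowing the gains beforehand. Instead, we let the source correct the relays after each block. Nodes that are too poorly connected to receive corrections are first set aside.

#### 3.2.1 Removing weak nodes

Let $\beta=8N+6N/\epsilon$. Call $v\ne S$ *weak* if $C_{\{v\}}\le\beta$, and let $\mathcal U$ be the set of weak nodes. The hypothesis of Theorem 2 gives $C_{\{k\}}>22N^2/\epsilon\ge\beta$, so no destination is weak. Let $c'$ and $C'_J$ refer to the network on $\mathcal V\setminus\mathcal U$.

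**Lemma 3.** $C'_J\ge C_J-N\beta$ *for every nonempty* $J\subseteq[K]$.

*Proof.* For $v\in\mathcal U$, choose a cut $\Omega_v$ attaining $C_{\{v\}}$. Let $\Omega$ attain $C'_J$, and set $\Omega^\circ=\Omega\cap\bigcap_{v\in\mathcal U}\Omega_v$. This set contains $S$ and avoids $J$. Its complement is covered by $\mathcal V\setminus(\mathcal U\cup\Omega)$ and the sets $\Omega_v^c$.

The quantity $\log\det(I+XX^*)$ increases when rows or columns are added to $X$. By Fischer's inequality it is subadditive in the set of rows. Hence
$$C_J\le c(\Omega^\circ)\le c'(\Omega)+\sum_{v\in\mathcal U}c(\Omega_v)\le C'_J+N\beta. \qquad\blacksquare$$

#### 3.2.2 Correcting the relays

Run the inner code on $\mathcal V\setminus\mathcal U$, with the weak nodes silent. Now use as $u_v$ the rounded *noiseless* signal $[(Gx)_v]$. Appendix B shows that Lemma 2 holds for this choice too. We must arrange that each node learns its $u_v$ before the next block.

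Suppose this has been done up to block $b-1$. Then the source knows every input of block $b$. When the gains of that block arrive, it computes $u_{v,b}$ for every participating $v\neq S$, together with a random hash of $u_{v,b}$ of length $6m_v\ell$ bits.

The source multicasts these hashes, at most $6N\ell$ bits in all, to the participating nodes. For this it uses Lemma 2 on the full network, with fresh tables and no tags. The rate $6N/\epsilon$ is allowed because $C_{\{v\}}-8N>6N/\epsilon$ for these nodes. So the multicast takes $\epsilon\ell$ slots and needs no output feedback.

Node $v$ then looks for a lattice vector with the right hash within squared distance $3m_v\ell$ of $y_{v,b}$. By (7) in Appendix B, the vector $u_{v,b}$ is that close with probability tending to one. By (8), the number of lattice vectors that close is at most $(3.15\,e^3)^{m_v\ell}\le2^{5.99m_v\ell}$. So $v$ identifies $u_{v,b}$ with vanishing error probability.

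There are only $B$ corrections. With probability tending to one, all succeed, and the source can compute every tag. Thus (P) holds, in $(1+\epsilon)n+o(n)$ slots, for $C'_J-8N$. By Lemma 3,
$$C'_J-8N\ \ge\ C_J-8N-8N^2-6N^2/\epsilon\ \ge\ C_J-22N^2/\epsilon .$$
Theorem 2 follows. ∎

## 4 Discussion

### 4.1 The Factors Are Necessary (Proof of Theorem 3)

Take a single-antenna source and $K$ single-antenna destinations that have no outgoing links. In each slot, an i.i.d. random set $\mathcal A[t]\subseteq[K]$ is drawn. The gain to destination $k$ is $\sqrt P$ if $k\in\mathcal A[t]$, and zero otherwise. With $q(J)=\Pr(\mathcal A\cap J\ne\emptyset)$, we have
$$q(J)\log P\le C_J\le q(J)\log(1+KP).$$

The next bound uses the standard degradation argument [16], as in [6, 9, 10].

**Lemma 4.** *With both kinds of feedback, every achievable tuple satisfies $\sum_jR_j/q([j])\le\log(1+KP)$.*

*Proof.* Let $\tilde y_k=\sqrt Px+z_k$. Realize the channel by giving destination $k$ the signal $\tilde y_k$ if $k\in\mathcal A$, and an independent noise $z'_k$ otherwise. Put $\Theta=(\mathcal A,z')$. Let $V_j[t]=\tilde y[t]$ if $\mathcal A[t]$ meets $[j]$, and let $V_j[t]$ be empty otherwise. Then $(V_j,\Theta)$ determines $y_j$ and $V_{j-1}$.

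Write $Z_{j,t}=(W_1,\dots,W_j,V_j^{t-1},\Theta^{t-1})$, with $Z_{0,t}=\Theta^{t-1}$. The variable $\Theta[t]$ is independent of the messages, the past and $\tilde y[t]$ jointly. So Fano's inequality for a code of length $n$ gives
$$nR_j-o(n)\le q([j])\sum_tI\big(W_j;\tilde y[t]\mid W_1,\dots,W_{j-1},V_j^{t-1},\Theta^{t-1}\big)\le q([j])\sum_tI\big(Z_{j,t};\tilde y[t]\mid Z_{j-1,t}\big).$$
Divide by $q([j])$ and add over $j$. Since $Z_{j-1,t}$ is a function of $Z_{j,t}$, the sum is at most $\sum_tI(x[t];\tilde y[t])\le n\log(1+KP)$. ∎

For part (b), let $\mathcal A$ be a uniformly random singleton. Then $q(J)=|J|/K$, and the hypothesis holds with $\rho=\frac1K\log P-O(1)$. Lemma 4 limits the common rate to $\log(1+KP)/(KH_K)$. Now let $P\to\infty$.

For part (a), fix $\mu>1$. Let $\mathcal A=[K]$ with probability $1/\mu$. Otherwise let $\mathcal A$ be a uniformly random singleton in $\{2,\dots,K\}$. With $\delta=(1-1/\mu)/(K-1)$, the rates
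$$R_1=\tfrac1\mu\log P-O(1),\qquad R_k=\delta\log P-O(1)\quad(k\ge2)$$
meet the hypothesis, and $M\to\mu$ as $P\to\infty$. If $R/\lambda$ is achievable for all large $P$, then Lemma 4 gives
$$\lambda\ \ge\ 1+\sum_{i=1}^{K-1}\frac{\delta}{1/\mu+i\delta}.$$
The right side tends to $1+\ln\mu$ as $K\to\infty$. ∎

In both examples, a source that knows $\mathcal A[t]$ in time attains the stated rates by serving one destination per slot. So the loss is caused by the delay, and not by slack in (1).

### 4.2 Reciprocity

In a reciprocal network, the tags can return to the source over the network itself.

**Corollary 1.** *Suppose that $G[t]^{\mathsf T}$ has the same law as $G[t]$. Suppose the source and the destinations learn the gains with delay, the relays never learn them, and there is no output feedback. Then Theorem 1(a) holds with the factor $3+2\ln M$.*

*Proof.* Reciprocity gives $c(\Omega)=c(\Omega^c)$. After phase $j<m$, destination $k$ holds $nR_k/j$ tag bits. Apply Lemma 2 with $D_k=R_k$, no tags, and $A=\{S\}$. If $S\notin\Omega$ and the set $J$ of destinations in $\Omega$ is nonempty, then
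$$R_J<C_J-8N\le c(\Omega^c)-8N=c(\Omega)-8N.$$
So the source learns all tags in $n/j$ further slots. In the limit, the total time per unit of $n$ is at most $2H_{m-1}+1\le3+2\ln M$. ∎

### 4.3 Channel State Information

In Theorem 1, the source and the relays need only the rates, the block lengths and their tables. The feedback actually used is the tags, which is at most $R_k$ bits per slot from destination $k$.

Some feedback is essential. In the first example of Section 4.1, all destinations have the same marginal channel. Without feedback, any one of them could decode every message, so the loss would be a factor $K$ rather than $H_K$.

The scheme has two costs. The destinations need the gains of the whole network, as they do in [5, 6]. Also, the tables and the number of packets are exponentially large, and we make no claim of efficiency. The exact worst-case factor for unequal rates, between $1+\ln M$ and $2+\ln M$, remains open.

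## 5 Generalizations

### 5.1 Several Sources

Let there be several sources, distinct from the destinations, each with a private message for each destination. Some rates may be zero, so this includes arbitrary multiple-unicast traffic between sources and destinations.

Every source learns the gains and all destinations' received signals with delay. Let $R_k>0$ be the total rate to destination $k$. Define $C_J$ using cuts that contain all the sources, and define $M$ as in Theorem 1.

**Theorem 5.** *Suppose that $R_J\le C_J-8N$ for every nonempty $J\subseteq[K]$. Suppose also that, for each $\Omega$ containing no destination, the total rate of the sources in $\Omega$ is zero or at most $c(\Omega)-8N$. Then the rates divided by $3+\ln M$ are achievable. Both conditions are necessary for achievability if $-8N$ is replaced by $+N$.*

*Proof.* Decrease the rates slightly. First apply Lemma 2 for $n$ slots, with each source's messages as its packet and with $A$ the set of sources. Give the destinations tag rates so large that the condition of the lemma holds for every $\Omega$ containing a destination. For the other cuts it holds by assumption.

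Through the feedback, every source now learns every message. The sources then act as one multi-antenna node whose tables depend only on its packet, and Theorem 1(a) applies. Necessity is proved in Appendix C. ∎

### 5.2 Reciprocity Does Not Replace Feedback for Several Sources

For several classes of reciprocal networks, including fast fading ones, the multiple-unicast cut-set bound is tight within a logarithmic factor [14]. One might therefore expect Corollary 1 to extend to several sources. It does not, even with full CSI.

**Proposition 1.** *Take single-antenna nodes $1,\dots,2K$ with constant gains $G_{ij}=\sqrt P\,|i-j|$. Let node $2k$ have a message for node $2k-1$. The cut-set bound permits $\frac13\log P-O(1)$ bits for every pair. Without feedback links, the sum capacity is at most $2\log P+O(1)$.*

*Proof.* Suppose a cut contains the sources, but not the destinations, of $b\ge1$ pairs. Consider the $b\times b$ matrix $(|i-j|)$, with $i$ running over these destinations and $j$ over their sources. Adding the matrix $(j-i)$, of rank at most two, gives $(2(j-i)^+)$. This matrix is triangular with nonzero diagonal. So the cut has rank at least $\max\{1,b-2\}\ge b/3$, which proves the first claim.

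For the second claim we decode sequentially, as in the network sharing bound [15]. Define $v_i=\sqrt P\sum_j(j-i)x_j+z_i$, so that
$$y_i=v_i+2\sqrt P\sum_{j<i}(i-j)x_j .$$
An observer of the whole sequence $v$ knows $y_1$. It therefore knows $x_1$ and can decode the message of node 2. It then knows $y_2,x_2,y_3,x_3$ and can decode the message of node 4, and so on.

Hence the sum rate of a code of length $n$ is at most $\frac1n\sum_t\big(h(v[t])-h(z[t])\big)+o(1)$. The signal part of $v[t]$ lies in a fixed two-dimensional subspace and has average power $O(P)$. This gives the bound $2\log P+O(1)$. ∎

## Appendix A: Proof of Lemma 1

Fix $a\in A$, the true packets $w$, and $\delta>0$. Node $a$ simulates the network for each candidate $w'$ with $w'_a=w_a$. It accepts $w'$ if the simulation reproduces its own received signals and all the tags. The true $w$ is always accepted.

The true inputs are i.i.d. with law $Q$ and independent of the states, because each block uses new tables. Let $p$ be the joint law of input, state and output in one slot. If the empirical law of the states in each block is close to the stationary law, then with probability tending to one the true run satisfies
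$$\prod_{t\in\text{block }b}p\big(y_{\Omega^c}[t]\mid x_{\Omega^c}[t],\theta[t]\big)\le2^{-\ell(c(\Omega)-\delta)}\qquad\text{for all }b,\Omega. \tag{5}$$
By ergodicity, such state sequences have probability tending to one. Condition on a true run satisfying (5), including its tags. The table entries it did not use remain independent, with their original laws.

For $w'\ne w$, let $\Omega_b$ be the set of nodes whose packet, or whose received signals before block $b$, differ between the two runs. Then
$$\emptyset\ne\Omega_1\subseteq\dots\subseteq\Omega_{B+1},$$
and acceptance requires $a\notin\Omega_{B+1}$. Fix such a chain. Call block $b$ *steady* if $\Omega_{b+1}=\Omega_b$. At most $|\mathcal V|$ blocks are not steady.

In block $b$, the nodes of $\Omega_b$ use fresh table entries, and all other nodes repeat their true inputs. Given the earlier blocks, the probability that block $b$ is steady is therefore the left side of (5) with $\Omega=\Omega_b$. The tags agree with probability $2^{-nr(\Omega_{B+1})}$. At most $2^{nD(\Omega_1)}$ candidates have the given $\Omega_1$.

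So the expected number of accepted wrong candidates with this chain is at most $2^{nE}$, where
$$\begin{aligned}E&=D(\Omega_1)-r(\Omega_{B+1})-\frac1B\sum_{b\text{ steady}}\big(c(\Omega_b)-\delta\big)\\&\le\max_{b\le B}\big[D(\Omega_b)-r(\Omega_b)-c(\Omega_b)\big]+\delta+\frac{|\mathcal V|\max_\Omega c(\Omega)}{B}.\end{aligned} \tag{6}$$
By (2), this is negative for small $\delta$ and large $B$. The number of chains does not depend on $\ell$, so the error probability vanishes.

If only one node holds a packet, it lies in every $\Omega_b$. Its table entries are then fresh even if they are indexed by the packet alone. ∎

## Appendix B: Proof of Lemma 2

We use three estimates. For $z\sim\mathcal{CN}(0,1)$,
$$\mathbb E\big(|z|+2^{-1/2}\big)^2=\tfrac32+\sqrt{\pi/2}<3. \tag{7}$$
By Poisson summation, the following sum is largest at $s=0$:
$$\sum_{u\in\mathbb Z[i]}e^{-|u-s|^2}\le\Big(\sum_{j\in\mathbb Z}e^{-j^2}\Big)^2<3.15\qquad(s\in\mathbb C). \tag{8}$$
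If $\xi$ has at most $N$ independent coordinates, each uniform on the unit disc, then for every matrix $X$ and vector $y$,
$$\mathbb E\,e^{-\|y-X\xi\|^2}\le\frac{e^N}{\det(I+XX^*)}. \tag{9}$$
To see (9), note that the density of $\xi$ is at most $e^N$ times the $\mathcal{CN}(0,I)$ density. For Gaussian $\xi$, the expectation equals $e^{-y^*(I+XX^*)^{-1}y}/\det(I+XX^*)$.

**The decoder.** A *history* $(w',u')$ assigns a packet and a sequence of lattice vectors to every node. Through the tables it determines inputs $x'$, tags, and a residual
$$\Delta(w',u')=\sum_t\|u'[t]-G[t]x'[t]\|^2 .$$
Node $a$ accepts a history if it agrees with $(w_a,u_a)$, reproduces the tags, and has $\Delta\le3Nn$.

Rounding moves a coordinate by at most $2^{-1/2}$. By (7), the true history is therefore accepted with probability tending to one. If $u=[Gx]$, as in Section 3.2, the true residual is at most $Nn/2$. The argument below applies to both choices of $u$.

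**Wrong histories.** Fix gains such that, in every block and for every $\Omega$, the average of $\log\det(I+G_\Omega G_\Omega^*)$ is at least $c(\Omega)-\delta$. Such gains have probability tending to one. Condition on the noise and on the true run. The unused table entries again remain independent.

For a history with $w'\ne w$, let $\Omega_b$ be the set of nodes $v$ for which $(w'_v,u'_{v,1},\dots,u'_{v,b-1})$ differs from its true value. Fix $w'$ and a chain with $a\notin\Omega_{B+1}$. By Markov's inequality, the expected number of accepted histories with these data is at most
$$2^{-nr(\Omega_{B+1})}\,e^{3Nn}\sum_{u'}\mathbb E\,e^{-\Delta(w',u')}, \tag{10}$$
where the sum is over the $u'$ that produce the chain.

For each such $u'$, the inputs of $\Omega_b$ in block $b$ are fresh and independent across slots, and the other inputs are the true ones. Thus the law of $x'$ depends only on the chain. Keep this law, and enlarge the sum to all $u'$ that agree with $u$ outside $\Omega_{b+1}$ in each block $b$. The enlarged sum factors over the slots.

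In one slot, summing over the coordinates of $\Omega_{b+1}$ contributes at most $3.15^N$, by (8). The expectation over the remaining coordinates is at most one. In a steady block it is at most $e^N/\det(I+G_{\Omega_b}G_{\Omega_b}^*)$, by (9). Hence (10) is at most
$$2^{-nr(\Omega_{B+1})}\,(3.15\,e^4)^{Nn}\prod_{b\text{ steady}}2^{-\ell(c(\Omega_b)-\delta)} .$$
Now sum over $w'$. Since $\log(3.15\,e^4)<8$, the exponent is at most the right side of (6) plus $8N$. By hypothesis this is negative for small $\delta$ and large $B$. The proof ends as in Appendix A. ∎

## Appendix C: The Cut-Set Bound

Let all nodes know the whole process $G$. Fix a cut $\Omega$ such that no feedback link leads from $\Omega$ to $\Omega^c$. This holds for the cuts in (1) and in Theorem 5. Let $R$ be the total rate of the messages that start in $\Omega$ and are decoded in $\Omega^c$.

Given $G$ and the messages that start in $\Omega^c$, the inputs of $\Omega^c$ are functions of the past outputs of $\Omega^c$. Fano's inequality and the Gaussian maximum entropy bound give
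$$nR-o(n)\le\sum_t\mathbb E\log\det\big(I+G_\Omega[t]\,\Lambda_t\,G_\Omega[t]^*\big),\qquad\Lambda_t=\mathbb E\big[x_\Omega[t]x_\Omega[t]^*\mid G\big].$$
For $L=I+\Lambda_t\succeq I$ and any matrix $X$,
$$\det(I+X\Lambda_tX^*)\le\det(I+XLX^*)=\det L\,\det(L^{-1}+X^*X)\le\det L\,\det(I+XX^*).$$
By Hadamard's inequality, Jensen's inequality and the power constraint, the time average of $\mathbb E\log\det(I+\Lambda_t)$ is at most $N$. Hence $R\le c(\Omega)+N$. ∎
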